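\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\bary}{\operatorname{bar}}

\title{\textbf{Fixed points of $\Aut(F_n)$ are detected in bounded rank}}
\author{Claude}
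\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Aut(F_n)$ act by isometries on a Hadamard manifold. We prove that there is an absolute constant $k$ such that, for $n\geq k$, the action has a fixed point as soon as the subgroup $\SAut(F_k)$ has one. The constant depends neither on $n$ nor on the dimension or the curvature of the manifold. The proof combines a barycenter iteration with the spectral gap of Kaluba, Kielak and Nowak. It extends to finite-index subgroups and to square-integrable cocycles. As an application, a complex representation of $\Aut(F_n)$ is unitarizable if all eigenvalues of elements of $\SAut(F_k)$ have modulus one. Moreover, a discrete or integral representation has finite image if its restriction to $\SAut(F_k)$ does. These results reduce part of the superrigidity problem for $\Aut(F_n)$ to a single rank, but they do not solve that problem. Examples show the role of the hypotheses.
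\end{abstract}

\section{Introduction and main theorem}

A \emph{Hadamard manifold} is a complete simply connected Riemannian manifold of nonpositive sectional curvature. All actions on metric spaces are isometric. Fix a basis $x_1,\ldots,x_n$ of $F_n$. The \emph{Nielsen transvections} are the automorphisms
\[
x_i\longmapsto x_ix_j^{\pm1},\qquad x_i\longmapsto x_j^{\pm1}x_i\qquad(i\neq j)
\]
that fix the other basis elements. They form a set $S_n$ of cardinality $4n(n-1)$ and generate a subgroup $\SAut(F_n)$ of index two in $\Aut(F_n)$. For $m\leq n$, we let $\Aut(F_m)$ act on $F_n$ by fixing $x_{m+1},\ldots,x_n$.

Formanek and Procesi~\cite{FP} showed that $\Aut(F_n)$ is not linear for $n\geq3$. Avni and Gelander~\cite{AG} recently derived this from their theorem on cosets with constant characteristic polynomial. Hanany~\cite{Hanany} then proved that $\Inn(F_n)$ has virtually unipotent image in every finite-dimensional complex representation of $\Aut(F_n)$, $n\geq3$. His argument passes from the proper free factors to the whole free group, with no restriction on the dimension. These theorems concern inner automorphisms. We prove a dimension-free passage from small rank to large rank for the automorphism group itself.

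\begin{theorem}[Fixed points in bounded rank]\label{thm:main}
There is an integer $k\geq7$ with the following property. Let $n\geq k$, and let a finite-index subgroup $\Gamma\leq\Aut(F_n)$ act on a Hadamard manifold $X$. Suppose that
\begin{equation}\label{eq:local}
\Gamma\cap g\SAut(F_k)g^{-1}\quad\text{has a fixed point in $X$, for every }g\in\Aut(F_n).
\end{equation}
Then $\Gamma$ has a fixed point in $X$. In particular, an action of $\Aut(F_n)$ has a fixed point if and only if its restriction to $\SAut(F_k)$ has one.
\end{theorem}

From now on, $k$ denotes this constant; its value is given in \eqref{eq:k}. Statements for $\Out(F_n)$ follow by pulling actions back to $\Aut(F_n)$. The theorem has two direct consequences for linear representations.

\begin{corollary}[Eigenvalues of modulus one]\label{cor:eigenvalues}
Let $n\geq k$ and let $\rho:\Aut(F_n)\to\GL_d(\C)$ be a representation. If every eigenvalue of every element of $\rho(\SAut(F_k))$ has modulus one, then $\rho$ is conjugate to a unitary representation. There is no restriction on $d$.
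\end{corollary}

\begin{proof}
Put $\Lambda=\SAut(F_k)$, and let $W$ be a composition factor of the $\Lambda$-module $\C^d$. By Burnside's theorem, the image of $\Lambda$ contains a basis $a_1,\ldots,a_r$ of $\End(W)$. The functions $a\mapsto\operatorname{tr}(aa_i)$ are linear coordinates on $\End(W)$, and they are bounded by $\dim W$ on the image of $\Lambda$. Thus $W$ is unitarizable.

The group $\Lambda$ has property~(T) by~\cite{KKN}, so its first cohomology with unitary coefficients vanishes~\cite[Theorem~2.12.4]{BHV}. Hence all extensions between these composition factors split, and $\Lambda$ preserves a positive definite Hermitian form on $\C^d$. Apply Theorem~\ref{thm:main} to the Hadamard manifold $\GL_d(\C)/\mathrm U(d)$ of all such forms.
\end{proof}

\begin{corollary}[Discrete and integral representations]\label{cor:finite}
Let $n\geq k$, let $\Gamma\leq\Aut(F_n)$ have finite index, and let $\rho:\Gamma\to\GL_d(\C)$ be a representation. Assume that $\rho(\Gamma)$ is discrete, or that its entries lie in the ring of integers of a number field. If the groups $\rho(\Gamma\cap g\SAut(F_k)g^{-1})$, $g\in\Aut(F_n)$, are virtually solvable, then $\rho(\Gamma)$ is finite.
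\end{corollary}

\begin{proof}
Restriction of scalars reduces the integral case to the discrete one. The groups in the hypothesis are amenable and have property~(T), so they are finite. Each therefore fixes a point of $\GL_d(\C)/\mathrm U(d)$. By Theorem~\ref{thm:main}, the discrete group $\rho(\Gamma)$ lies in a compact group.
\end{proof}

\begin{remark}[What is not proved]\label{rem:scope}
One would like a superrigidity theorem for $\Aut(F_n)$. It would say that, for large $n$, every infinite semisimple linear image of a finite-index subgroup comes from the action on the homology of a finite cover, as in the construction of Grunewald and Lubotzky~\cite{GL}. The present paper falls short of this. In particular, we do not show that a representation is bounded whenever it has finite image on the transvections $x_1\mapsto x_1w$. Corollary~\ref{cor:one-rank} only reduces this assertion to one value of $n$. We prove nothing about non-archimedean fields, because the argument needs linear tangent spaces.
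\end{remark}

The proof is an induction on the rank. Suppose that each of the $n$ standard copies of $\SAut(F_{n-1})$ has a fixed point, and choose these points at distance $R$ from a common center. A Nielsen transvection fixes all but two of them, so it moves their barycenter by $O(R/n)$. The spectral gap of~\cite{KKN} converts displacement into distance from a fixed set, at the cost of a factor $O(\sqrt n)$. The barycenter is therefore within $O(R/\sqrt n)$ of all $n$ fixed sets, and the construction can be iterated.

The use of local spectral gaps to find fixed points goes back to Garland~\cite{Garland}. It was developed for nonpositively curved targets by Wang~\cite{Wang} and by Izeki and Nayatani~\cite{IN}, and the linearization in Lemma~\ref{lem:distance} belongs to that circle of ideas. The induction resembles Oppenheim's descent of spectral gaps~\cite{Oppenheim}. Earlier fixed-point theorems for $\Aut(F_n)$ based on Helly's theorem, such as Varghese's~\cite{Varghese}, need no hypothesis like \eqref{eq:local}, but they bound the dimension of the space in terms of $n$.

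Section~\ref{sec:contraction} proves Theorem~\ref{thm:main}, and Section~\ref{sec:cocycles} extends it to cocycles. Section~\ref{sec:applications} contains further applications to representations. Appendix~\ref{sec:examples} gives three examples.

\section{The barycenter contraction}\label{sec:contraction}

Throughout this section, $X$ is a Hadamard manifold. We use the following standard facts~\cite[Chapter~II]{BH}. The fixed set of a group of isometries is closed and convex. Every nonempty closed convex set admits a nearest-point projection. A group with a finite orbit has a fixed point. Finally, $\exp_y^{-1}:X\to T_yX$ is $1$-Lipschitz for every $y\in X$.

The only input specific to $\Aut(F_n)$, beyond its generators, is the following result of Kaluba, Kielak and Nowak~\cite[Sections~4 and~5]{KKN}, whose proof is computer-assisted. There is $\lambda>0$ such that, for every $m\geq7$, the Laplacian $\Delta_m=\sum_{s\in S_m}(1-s)$ satisfies
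\begin{equation}\label{eq:KKN}
\Delta_m^2-\lambda(m-2)\Delta_m=\sum_i\eta_i^*\eta_i
\end{equation}
for finitely many elements $\eta_i\in\R[\SAut(F_m)]$. Put
\begin{equation}\label{eq:k}
C=\sqrt{3/\lambda},\qquad k=\max\{7,\lceil256C^2\rceil\}.
\end{equation}

\begin{lemma}[The linear estimate]\label{lem:linear}
Let $m\geq7$, and let $\SAut(F_m)$ act orthogonally on a real Hilbert space. If $\xi$ is orthogonal to all invariant vectors, then
\[
\|\xi\|\leq C\sqrt m\,\max_{s\in S_m}\|s\xi-\xi\|.
\]
\end{lemma}

\begin{proof}
The operator $\Delta_m$ is nonnegative, and its kernel is the space of invariant vectors. By \eqref{eq:KKN}, it has no spectrum in the interval $(0,\lambda(m-2))$. Hence
\[
4m(m-1)\max_{s}\|s\xi-\xi\|^2\geq\sum_{s}\|s\xi-\xi\|^2
=2\langle\Delta_m\xi,\xi\rangle\geq2\lambda(m-2)\|\xi\|^2.
\]
Since $2(m-1)\leq3(m-2)$, the assertion follows.
\end{proof}

\begin{lemma}[Distance to a nonempty fixed set]\label{lem:distance}
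Let $m\geq7$, and let $\SAut(F_m)$ act on $X$ with nonempty fixed set $Y$. Then, for every $p\in X$,
\[
d(p,Y)\leq C\sqrt m\,\max_{s\in S_m}d(p,sp).
\]
\end{lemma}

\begin{proof}
Let $y$ be the projection of $p$ to $Y$, and put $\xi=\exp_y^{-1}(p)$. Then $\|\xi\|=d(p,Y)$. The group acts orthogonally on $T_yX$, and $\exp_y$ is equivariant.

If $v\in T_yX$ is invariant, the geodesic $t\mapsto\exp_y(tv)$ lies in $Y$. The function $d(p,\exp_y(tv))^2$ is therefore minimal at $t=0$, where its derivative is $-2\langle\xi,v\rangle$. Thus $\xi$ is orthogonal to the invariant vectors. Moreover,
\[
\|s\xi-\xi\|=\|\exp_y^{-1}(sp)-\exp_y^{-1}(p)\|\leq d(sp,p).
\]
Apply Lemma~\ref{lem:linear}.
\end{proof}

\begin{remark}
The linearization takes place at the fixed point $y$, and not at $p$. This is why no lower bound on the curvature is needed. It is also the step that uses the assumption $Y\neq\varnothing$.
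\end{remark}

The \emph{barycenter} $\bary(y_1,\ldots,y_n)$ is the unique minimizer of $q\mapsto\sum_i d(q,y_i)^2$. It commutes with isometries. By \cite[Theorem~6.3]{Sturm}, in every complete CAT(0) space it satisfies
\begin{equation}\label{eq:barycenter}
d\bigl(\bary(y_1,\ldots,y_n),\bary(z_1,\ldots,z_n)\bigr)\leq\frac1n\sum_{i=1}^n d(y_i,z_i).
\end{equation}

\begin{proposition}[Raising the rank by one]\label{prop:step}
Let $n>k$, and let $\Aut(F_n)$ act on $X$. If $\SAut(F_{n-1})$ has a fixed point, then so does $\SAut(F_n)$.
\end{proposition}

\begin{proof}
Let $G_i$ be the subgroup generated by the Nielsen transvections not involving the index $i$, and let $Y_i$ be its fixed set. The group $\Sym(n)\leq\Aut(F_n)$ of permutations of the basis satisfies $\sigma Y_i=Y_{\sigma(i)}$. In particular, every $Y_i$ is nonempty.

Let $p$ be a point fixed by $\Sym(n)$. Then $R(p)=d(p,Y_i)$ does not depend on $i$. Let $y_i$ be the projection of $p$ to $Y_i$, and set
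\[
p'=\bary(y_1,\ldots,y_n).
\]
The points $y_i$ are permuted by $\Sym(n)$, so $p'$ is again fixed by $\Sym(n)$. Taking all $z_i$ equal to $p$ in \eqref{eq:barycenter} gives
\begin{equation}\label{eq:move}
d(p,p')\leq R(p).
\end{equation}

Let $s\in S_n$ involve the indices $a$ and $b$. It fixes $y_i$ for every $i\notin\{a,b\}$. Choose one such index $c$. For $i\in\{a,b\}$ we then have
\[
d(y_i,sy_i)\leq2d(y_i,y_c)\leq4R(p).
\]
Since $sp'=\bary(sy_1,\ldots,sy_n)$, inequality \eqref{eq:barycenter} yields
\[
d(p',sp')\leq\frac{8R(p)}n.
\]
Apply Lemma~\ref{lem:distance} to $G_n=\SAut(F_{n-1})$ and the point $p'$. By \eqref{eq:k},
\begin{equation}\label{eq:contract}
R(p')\leq C\sqrt{n-1}\cdot\frac{8R(p)}n\leq\frac{8C}{\sqrt n}R(p)\leq\frac12R(p).
\end{equation}

Start with any point $p_0$ fixed by the finite group $\Sym(n)$, and put $p_{j+1}=p_j'$. By \eqref{eq:move} and \eqref{eq:contract}, the sequence $(p_j)$ is Cauchy and $R(p_j)\to0$. Its limit belongs to every $Y_i$. Each Nielsen transvection lies in some $G_i$, so the limit is fixed by $\SAut(F_n)$.
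\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\Gamma=\Aut(F_n)$. Apply Proposition~\ref{prop:step} successively to $\Aut(F_{k+1}),\ldots,\Aut(F_n)$. This gives a point fixed by $\SAut(F_n)$. Its $\Aut(F_n)$-orbit has at most two elements, so $\Aut(F_n)$ has a fixed point.

In general, put $G=\Aut(F_n)$ and consider
\[
\widetilde X=\{f:G\to X:\ f(\gamma g)=\gamma f(g)\text{ for all }\gamma\in\Gamma,\ g\in G\}.
\]
Evaluation at coset representatives identifies $\widetilde X$ with the Riemannian product of $[G:\Gamma]$ copies of $X$. It is therefore a Hadamard manifold, and $G$ acts on it isometrically by $(hf)(g)=f(gh)$.

Write $\Lambda=\SAut(F_k)$. For each representative $g$ of $\Gamma\backslash G/\Lambda$, use \eqref{eq:local} to choose a point $q_g$ fixed by $\Gamma\cap g\Lambda g^{-1}$. The formula
\[
f(\gamma gh)=\gamma q_g\qquad(\gamma\in\Gamma,\ h\in\Lambda)
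\]
is then unambiguous and defines a $\Lambda$-fixed point of $\widetilde X$. By the first case, $G$ fixes a point of $\widetilde X$. Such a point is a constant function, and its value is fixed by $\Gamma$.
\end{proof}

The dimension of $\widetilde X$ grows with the index of $\Gamma$. The passage to finite-index subgroups thus depends on $k$ being independent of the dimension.

\section{The theorem for cocycles}\label{sec:cocycles}

Let $\Aut(F_n)$ act on a standard probability space $\Omega$ by measure-preserving transformations. Let $Y$ be a Hadamard manifold with base point $o$, and let
\[
c:\Aut(F_n)\times\Omega\longrightarrow\operatorname{Isom}(Y)
\]
be a measurable cocycle. We call $c$ \emph{square-integrable} if $d(o,c(g,\cdot)o)\in L^2(\Omega)$ for every $g$. An \emph{$L^2$-section} is a measurable map $f:\Omega\to Y$ with $d(o,f(\cdot))\in L^2(\Omega)$. It is invariant under $g$ if $f(g\omega)=c(g,\omega)f(\omega)$ almost everywhere.

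\begin{theorem}[Invariant sections]\label{thm:cocycle}
Let $n\geq k$ and let $c$ be square-integrable. If $\SAut(F_k)$ has an invariant $L^2$-section, then so does $\Aut(F_n)$.
\end{theorem}

\begin{proof}
The $L^2$-sections, with the $L^2$-distance, form a complete CAT(0) space $X$; see~\cite[Section~3]{Sturm}. The formula $(gf)(g\omega)=c(g,\omega)f(\omega)$ defines an isometric action on $X$. Apart from Lemma~\ref{lem:distance}, the proof for $\Gamma=\Aut(F_n)$ in Section~\ref{sec:contraction} uses only facts valid in all complete CAT(0) spaces. It remains to prove that lemma for $X$.

Let $p\in X$, and let $y$ be its projection to the nonempty fixed set of $\SAut(F_m)$. Let $T$ be the Hilbert space of square-integrable vector fields $\omega\mapsto v(\omega)\in T_{y(\omega)}Y$. The derivatives of the isometries $c(g,\omega)$ define an orthogonal action of $\SAut(F_m)$ on $T$. Put
\[
\xi(\omega)=\exp_{y(\omega)}^{-1}(p(\omega)).
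\]
Integrating the pointwise relations gives $\|\xi\|=d(p,y)$ and $\|s\xi-\xi\|\leq d(sp,p)$.

If $v\in T$ is invariant, then $y_t(\omega)=\exp_{y(\omega)}(tv(\omega))$ is an invariant $L^2$-section for every $t\in\R$. The function $t\mapsto d(p(\omega),y_t(\omega))^2$ is convex, so its difference quotients at $0$ are monotone. For $|t|\leq1$ they lie between those at $t=-1$ and $t=1$, which are integrable. We may therefore differentiate under the integral, and minimality at $t=0$ gives $\langle\xi,v\rangle=0$. Lemma~\ref{lem:linear} now applies to $\xi$.
\end{proof}

\section{Applications to linear representations}\label{sec:applications}

For a word $w$ not involving $x_i$, let $R_{i,w}$ be the automorphism that sends $x_i$ to $x_iw$ and fixes the other basis elements. With automorphisms composed from right to left, $w\mapsto R_{i,w}$ is a homomorphism. A subgroup of $\GL_d(\C)$ is \emph{bounded} if its closure is compact.

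\subsection{Conjugates of one transvection}

Boundedness can also be tested on a subgroup that plays the role of a column group in $\GL_n(\Z)$. For $n>k$, put $z=x_{k+1}$ and
\[
K=\langle\varphi R_{1,z}\varphi^{-1}:\varphi\in\Aut(F_k)\rangle.
\]
Every element of $K$ becomes trivial when $z$ is set equal to $1$. The use of a row group and a column group with a common normalizer is borrowed from arguments of Shalom and of Mimura for elementary matrix groups; see~\cite{Mimura}.

\begin{theorem}[A column criterion]\label{thm:column}
Let $n>k$. A representation $\rho:\Aut(F_n)\to\GL_d(\C)$ has bounded image if and only if $\rho(K)$ is bounded.
\end{theorem}

\begin{proof}
Suppose that $\rho(K)$ is bounded, and put $B=\langle x_2,\ldots,x_k,z\rangle$. For $a\in\langle x_2,\ldots,x_k\rangle$, the element
\[
R_{1,aza^{-1}}=R_{1,a}R_{1,z}R_{1,a}^{-1}
\]
lies in $K$. The words $aza^{-1}$ generate the normal closure of $z$ in $B$. Hence the homomorphism $w\mapsto\rho(R_{1,w})$ is bounded on this normal closure. Conjugation by permutations of the basis gives the same conclusion for each of $x_2,\ldots,x_k$. Since $B$ is the product of these $k$ normal subgroups, the homomorphism is bounded on $B$. After interchanging $x_1$ and $z$, we find that $\rho(M)$ is bounded, where
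\[
M=\{R_{k+1,w}:w\in F_k\}.
\]

Both $K$ and $M$ are normalized by $\Aut(F_k)$, and
\[
R_{1,x_2}=R_{1,z}^{-1}\,R_{k+1,x_2}\,R_{1,z}\,R_{k+1,x_2}^{-1}\in KMKM.
\]
The $\Aut(F_k)$-conjugacy class of $R_{1,x_2}$, which contains $S_k$, therefore has bounded image. Let $E$ be the algebra spanned by $\rho(\SAut(F_k))$. It has a basis consisting of products of elements of $\rho(S_k)$, so $\SAut(F_k)$ acts boundedly on $E$ by conjugation.

Let $W$ be a composition factor of the $\SAut(F_k)$-module $\C^d$. The map $E\to\End(W)$ is surjective and equivariant, so conjugation on $\End(W)$ is bounded as well. Consequently, for each element of $\SAut(F_k)$, all its eigenvalues on $W$ have the same modulus. The determinant on $W$ is a root of unity, because a group with property~(T) has finite abelianization. The common modulus is therefore one, and Corollary~\ref{cor:eigenvalues} applies. The converse is immediate.
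\end{proof}

\subsection{Reduction to a single rank}

Let $T_m=\{R_{1,w}:w\in\langle x_2,\ldots,x_m\rangle\}$. This group has infinite image in the action on $\Z^m$, where it acts by unipotent matrices. A superrigidity theorem would have to exclude unbounded representations in which $T_m$ has finite image.

\begin{corollary}[One rank suffices]\label{cor:one-rank}
Each of the following assertions holds for all $m\geq m_0$ if it holds for one value $m=m_0\geq k$.
\begin{enumerate}
\item Every finite-dimensional complex representation of $\Aut(F_m)$ that has finite image on $T_m$ is bounded.
\item Every homomorphism from a finite-index subgroup of $\Aut(F_m)$ to a group acting properly and cocompactly on a Hadamard manifold has finite image.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first assertion, note that $T_{m_0}\leq T_m$. The restriction of the representation to $\Aut(F_{m_0})$ is then bounded, and Corollary~\ref{cor:eigenvalues} applies.

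For the second, let $\Gamma\leq\Aut(F_m)$ be the domain of the homomorphism. Each group $\Gamma\cap g\Aut(F_{m_0})g^{-1}$ is isomorphic to a finite-index subgroup of $\Aut(F_{m_0})$, so its image is finite. Thus \eqref{eq:local} holds for the action on the given manifold. By Theorem~\ref{thm:main}, the image of $\Gamma$ fixes a point, and it is finite by properness.
\end{proof}

Neither assertion is established here for any $m\geq k$.

\appendix
\section{Examples and sharpness}\label{sec:examples}

The examples concern the choice of test subgroup in Theorem~\ref{thm:main} and the spectral estimate used in its proof. We do not know the least admissible value of $k$.

\begin{example}[Large subgroups that do not detect fixed points]
Let $\Aut(F_n)$, $n\geq2$, act on $\GL_n(\R)/\mathrm O(n)$ through $\GL_n(\Z)$. This action has no fixed point. However, the kernel $\mathrm{IA}_n$ acts trivially, and Artin's braid group $B_n\leq\Aut(F_n)$ acts through permutation matrices. Even the subgroup generated by $\mathrm{IA}_n$ and $B_n$ therefore has a fixed point. It cannot replace $\SAut(F_k)$ in Theorem~\ref{thm:main}.
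\end{example}

\begin{example}[The factor $\sqrt m$]
Let $\SAut(F_m)$ act on the real functions on $(\Z/2)^m\setminus\{0\}$. Let $\xi$ be the indicator function of the standard basis. A Nielsen transvection moves exactly one basis vector, and sends it outside the basis, so $\|s\xi-\xi\|=\sqrt2$. The invariant functions are the constants, and the squared distance from $\xi$ to them is
\[
m-\frac{m^2}{2^m-1}.
\]
Thus the order of growth in Lemmas~\ref{lem:linear} and~\ref{lem:distance} cannot be improved.
\end{example}

\begin{example}[The need for a spectral estimate]
The affine Weyl group of type $\widetilde A_{n-1}$ is generated by the $n$ reflections in the faces of a Euclidean simplex. Any $n-1$ of them fix a vertex, but the whole group has no fixed point. Each generator fixes all but one of the $n$ vertices, so it moves their barycenter by at most $2/n$ times the diameter of the simplex. The displacement estimate in Proposition~\ref{prop:step} thus has an analogue here for every $n$. What fails is Lemma~\ref{lem:distance} for the vertex stabilizers, which are symmetric groups generated by adjacent transpositions.
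\end{example}

\end{document}
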